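\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\title{The C\^amara--Malheiro--Partington decomposition of\\ Toeplitz kernels by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^amara, Malheiro and Partington proved that
$\ker T_g=\ker T_{Bg}\oplus(\xi-z_1)\phi K_B$ in $H^p(\CC^+)$, $1<p<\infty$.
Here $g$ is a bounded symbol, $B$ is a finite Blaschke product vanishing at
$z_1$, and $\phi$ is any maximal function for $\ker T_{Bg}$. We prove their
theorem, including the criterion for $\ker T_{Bg}$ to be trivial, by a short
dimension count. The proof uses no inner--outer factorisation, no theory of
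near invariance, no previously known dimension formula for general Toeplitz
kernels, and no induction on the zeros of $B$.
\end{abstract}

\section{The theorem}

Fix $1<p<\infty$. Regard the Hardy spaces $H^\pm=H^p(\CC^\pm)$ as subspaces of
$L^p(\RR)=H^+\oplus H^-$, and let $P^\pm$ be the corresponding projections.
For $h\in L^\infty(\RR)$, the Toeplitz operator $T_hf=P^+(hf)$ on $H^+$ has
kernel
\[
\ker T_h=\{f\in H^+: hf\in H^-\}.
\]
As in \cite{CP14,CMP}, a nonzero element $\phi$ of a Toeplitz kernel $M$ is
called a \emph{maximal function} for $M$ if $M$ is the smallest Toeplitz kernel
containing it:
\begin{equation}\label{max}
h\in L^\infty(\RR),\quad \phi\in\ker T_h
\quad\Longrightarrow\quad M\subset\ker T_h .
\end{equation}
Let $k\ge1$ and $z_1,\dots,z_k\in\CC^+$, with repetitions allowed, and put
\[
B(\xi)=\prod_{j=1}^k\frac{\xi-z_j}{\xi-\bar z_j},
\qquad K_B=H^+\cap BH^- .
\]

\begin{theorem}
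Let $g\in L^\infty(\RR)$.
\begin{enumerate}
\item[(a)] $\ker T_{Bg}\neq\{0\}$ if and only if $\dim\ker T_g>k$, where the
dimension may be infinite.
\item[(b)] For every maximal function $\phi$ for $\ker T_{Bg}$,
\[
\ker T_g=\ker T_{Bg}\oplus(\xi-z_1)\,\phi K_B=\ker T_{Bg}\oplus\phi K_B .
\]
\end{enumerate}
\end{theorem}

This is the main decomposition theorem of C\^amara, Malheiro and Partington
\cite[Theorem~6.7]{CMP}. They state the first decomposition in (b). The second
is an equivalent form, which shows that the factor $\xi-z_1$ can be dropped.

\subsection*{Previous work}

The proof in \cite{CMP} has four ingredients.
\begin{enumerate}
\item Part (a) is taken from a dimension formula of Benhida, C\^amara and Diogo
\cite{BCD}, quoted without proof as \cite[Theorem~6.2]{CMP}.
\item The function $Bg\phi$ is shown to be outer in $H^-$. This uses
inner--outer factorisation and the strict inclusion
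$\ker T_{\theta h}\subsetneq\ker T_h$ for nonconstant inner $\theta$, which
goes back to \cite{CP14}.
\item The auxiliary space $g\ker T_g$ is observed to be nearly invariant.
\item An arbitrary element of $g\ker T_g$ is expanded by repeatedly subtracting
a multiple of $Bg\phi$ and dividing out a Blaschke factor. The iteration runs
over the distinct zeros of $B$ and over their multiplicities. The subtracted
terms are then collected and identified using $K_B$.
\end{enumerate}

I know of no simpler proof in the literature. The survey
\cite[Section~5]{CPsurvey} restates the theorem without proof, and
\cite[Section~3]{CCD} quotes part (a) from \cite{CMP}. C\^amara and Partington
\cite[Theorem~2.2]{CPmult} characterised the maximal functions of every
nontrivial Toeplitz kernel in $H^2$. That result contains ingredient~2 and
proves it by the same argument. A related decomposition for projected paired
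kernels in $H^2$ appears in \cite[Section~6]{CPpaired}. It is formulated using
a factorisation of $B$ and $k$ auxiliary functions.

\subsection*{What is new}

The contribution is the proof in Section~\ref{proof}, which needs none of the
four ingredients. It makes two changes.

First, we never expand an element of $\ker T_g$. The operator $T_{Bg}$ maps
$\ker T_g$ into the $k$-dimensional space $K_B$. So once the proposed sum is
known to be direct and contained in $\ker T_g$, it must be all of $\ker T_g$.
Part (a) comes out of the same count, and multiple zeros need no separate
treatment.

Second, directness follows straight from the definition \eqref{max}, applied
to the symbols $u^n\bar\phi/\phi$ with $u$ rational. No description of maximal
functions is required.

The individual devices have familiar antecedents. Step~1 below is a form of the
Brown--Halmos identity $T_g=T_{\bar B}T_{Bg}$ \cite{BH}. The one-line inclusion
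in Step~2 is of the kind used in \cite{CP14} and \cite[Theorem~6.4]{CMP}.
Iterating a multiplier to force infinite divisibility is a standard trick, used
for inner functions in \cite[Proposition~2.4]{CMP}.

\section{Standard facts}

We use that bounded analytic functions on $\CC^\pm$ multiply $H^\pm$ into
itself, that $\ol{H^+}=H^-$, and that a Hardy function is determined by its
boundary values; see \cite{Duren}. In particular $B^{-1}H^-\subset H^-$, that
is, $H^-\subset BH^-$.

Put $q(\xi)=\prod_{j=1}^k(\xi-\bar z_j)$, and let $Q$ range over polynomials.
We recall the textbook description of $K_B$, and define a space $\cR$ with one
more dimension:
\[
K_B=\{Q/q:\deg Q<k\},\qquad \cR:=\{Q/q:\deg Q\le k\}.
\]
(To check the first formula, note that $Q/q\in H^+$ and $B^{-1}Q/q\in H^-$ when
$\deg Q<k$. Conversely, if $f\in H^+\cap BH^-$, the principal parts of $f$ in
$\CC^-$ add up to such a $Q/q$, and $f-Q/q\in H^+\cap H^-=\{0\}$.)

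Thus $\dim K_B=k$ and $\dim\cR=k+1$. If $u\in\cR$, then $u$ is bounded and
analytic in $\CC^+$, and $u/B$ is bounded and analytic in $\CC^-$. If $u$ is
not constant, it has a pole in $\CC^-$.

Finally, a boundary identity $G=u^nF$ with $F,G\in H^-$ and $u\in\cR$ also
holds in $\CC^-$, since both sides belong to $H^-$ after division by $B^n$.

\section{Proof of the theorem}\label{proof}

Write $N=\ker T_g$ and $M=\ker T_{Bg}$. Since $B^{-1}H^-\subset H^-$, we have
$M\subset N$.

\medskip\noindent
\textbf{Step 1.} \emph{$\dim N/M\le k$.}

If $f\in N$, then $Bgf\in BH^-$, so
\[
T_{Bg}f=Bgf-P^-(Bgf)\in H^+\cap BH^-=K_B .
\]
Thus $T_{Bg}$ maps $N$ into a $k$-dimensional space, and its kernel is $M$.

\medskip\noindent
\textbf{Step 2.} \emph{If $f\in M$, then $f\cR\subset N$.}

For $u\in\cR$ we have $uf\in H^+$ and $guf=(u/B)(Bgf)\in H^-$.

\medskip\noindent
\textbf{Step 3.} \emph{If $\phi$ is maximal for $M$, $u\in\cR$ and
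$u\phi\in M$, then $u$ is constant.}

Let $s$ be a unimodular function with $s\phi=\bar\phi$. For each $n\ge0$ the
symbol $u^ns$ is bounded, so
\[
u^n\bar\phi\in H^-
\iff \phi\in\ker T_{u^ns}
\ \overset{\eqref{max}}{\Longrightarrow}\
u\phi\in\ker T_{u^ns}
\iff u^{n+1}\bar\phi\in H^- .
\]
Since $\bar\phi\in H^-$, it follows that $u^n\bar\phi\in H^-$ for all $n$. If
$u$ had a pole in $\CC^-$, the nonzero function $\bar\phi\in H^-$ would vanish
there to every order, which is impossible. So $u$ is constant.

\medskip\noindent
\textbf{Proof of (a).} If $M=\{0\}$, then $\dim N\le k$ by Step~1. If
$0\ne f\in M$, then $\dim N\ge\dim f\cR=k+1$ by Step~2, because a nonzero
rational function is nonzero almost everywhere.

\medskip\noindent
\textbf{Proof of (b).} Let $V$ be $(\xi-z_1)K_B$ or $K_B$. Then $V$ is a
$k$-dimensional subspace of $\cR$. It contains no nonzero constant, since its
elements vanish at $z_1$ in the first case and at $\infty$ in the second.
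Hence $\phi V$ is a $k$-dimensional subspace of $N$ by Step~2, and
$\phi V\cap M=\{0\}$ by Step~3. By Step~1, $N=M\oplus\phi V$. \qed

\section{Complements}

The proof is complete, and nothing in this section is used in it. We keep the
notation $M$ and $N$.

\paragraph{Existence of maximal functions.}
The statement in \cite{CMP} takes the existence of $\phi$ from \cite{CP14}.
For completeness, here is the known argument (compare
\cite[Theorem~2.2]{CPmult}) that $M$ has a maximal function whenever
$M\ne\{0\}$ and $g\neq0$.

Take $0\ne f\in M$. Then $f\neq0$ almost everywhere, so $Bgf$ is a nonzero
element of $H^-$. Write $Bgf=\bar I\,\bar O$ with $I$ inner and $O\in H^+$
outer, and put $\phi=If$. Then $Bg\phi=\bar O$, so $\phi\in M$. If
$\phi\in\ker T_h$ and $f_1\in M$, then
\[
\ol{hf_1}=\ol{h\phi}\cdot\ol{Bgf_1}\,/\,O
\]
lies in both the Smirnov class and $L^p$, hence in $H^+$. So
$f_1\in\ker T_h$, which proves \eqref{max}.

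For $g=0$, the space $M=H^+$ has no maximal function, by Step~3 with $u=B$.
Part (b) is then vacuous, here as in \cite{CMP}.

\paragraph{The dimension formula.}
The theorem and the previous paragraph give
$\dim N/M=\min\{k,\dim N\}$ for $g\ne0$. In particular,
\[
\dim\ker T_{Bg}=\max\{0,\ \dim\ker T_g-k\}.
\]
This formula from \cite{BCD} was an input to the original proof. Here it is a
consequence.

\paragraph{Which functions $\phi$ work.}
Let $0\ne\phi\in M$ be arbitrary, and put $\psi=Bg\phi\in H^-$. Then
\[
N=M\oplus\phi K_B\iff \psi(\bar z_j)\neq0\ \text{ for all } j .
\]
Indeed, by Steps 1 and 2, the decomposition fails exactly when $u\psi\in H^-$
for some nonzero $u\in K_B$. Such a $u$ has a pole at some $\bar z_j$, and
$\psi$ must vanish there. Conversely, if $\psi(\bar z_j)=0$, take
$u=1/(\xi-\bar z_j)$. The sufficiency of this condition is implicit in the
proof in \cite{CMP}.

\paragraph{The sum cannot always be made orthogonal.}
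For $p=2$, \cite[Remark~6.8]{CMP} asks whether the sum can be made orthogonal
by choosing $\phi$ suitably and inserting a further multiplier in the second
summand. In general it cannot.

Take $\theta(\xi)=e^{i\xi}$, $g=\bar\theta$, $k=2$, $z_1=i$ and $z_2=2i$. The
functions $v_j=(\theta-\theta(z_j))/(\xi-z_j)$ lie in $N$. Since
$1/(\xi-z_j)\in H^-$ and $B/(\xi-z_j)\in H^+$, every $f\in M$ satisfies
\[
\langle f,v_j\rangle
=\Big\langle f,\frac{\theta}{\xi-z_j}\Big\rangle
=\Big\langle B\bar\theta f,\frac{B}{\xi-z_j}\Big\rangle=0 .
\]
So $v_1,v_2\in N\ominus M$. If $N\ominus M=FK_B$ for some function $F$, then
$v_1/v_2$ is rational, and hence so is $(\theta-e^{-1})/(\theta-e^{-2})$. This
would make $e^{i\xi}$ rational, a contradiction.

\end{document}
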